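\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}

\begin{document}
\title{A sharp bound for monochromatic components with many edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for every $k\geq 3$, any $k$-coloring of the edges of $K_n$ has a monochromatic component with at least $\frac{1}{k(k-1)}\binom n2$ edges, and that the constant improves to $\frac{1}{k^2-k-1/2}$ unless the coloring is a blow-up of an affine plane of order $k-1$. This proves both parts of a conjecture of Conlon, Luo and Tyomkyn. When such a plane exists, the first bound, rounded up, is exact for all large $n$. The main tool is an inequality for the truncated part sizes of $k$ partitions of a set. It also gives the corresponding asymptotic bounds for monochromatic circuits and for sparse random graphs.
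\end{abstract}

\section{Introduction}

Erd\H{o}s and Rado noticed that a graph and its complement cannot both be disconnected. Gy\'arf\'as \cite{Gy} found the extension to $k$ colors: every $k$-coloring of the edges of $K_n$ has a monochromatic component on at least $n/(k-1)$ vertices. F\"uredi \cite{Fu81,Fu89} later derived this from a theorem on fractional matchings, and improved the bound when there is no affine plane of order $k-1$.

The extremal examples, also due to Gy\'arf\'as, are as follows. Take an affine plane of order $k-1\geq 2$ and identify its $k$ parallel classes with the colors. Partition $V(K_n)$ into nonempty sets $V_p$, one for each point $p$. For $p\neq p'$, color all edges between $V_p$ and $V_{p'}$ with the class of the line $pp'$, and color the edges inside each $V_p$ arbitrarily. We call any coloring of this form \emph{affine}. It has exactly $k(k-1)$ monochromatic components, one for each line.

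Conlon and Tyomkyn \cite{CT} asked what happens when components are measured by their edges. Let $M(n,k)$ be the largest integer such that every $k$-coloring of $E(K_n)$ has a monochromatic component with at least $M(n,k)$ edges. They proved that $M(n,2)=(\frac29+o(1))n^2$, and noted that affine colorings give $M(n,k)\leq(\frac1{k(k-1)}+o(1))\binom n2$ when $k-1$ is a prime power. Luo \cite{Luo} proved that
\[
M(n,k)\geq \frac{1}{k^2-k+\frac54}\binom n2
\]
for all $k\geq2$, and that $M(n,3)\geq\frac16\binom n2$. Conlon, Luo and Tyomkyn \cite{CLT} then obtained $M(n,4)\geq\frac1{12}\binom n2$ by analyzing the possible component structures. They conjectured \cite[Conjecture~1]{CLT} that $M(n,k)\geq\frac1{k(k-1)}\binom n2$ for all $k\geq3$, and that the constant can be increased by some $\varepsilon_k>0$ whenever no affine plane of order $k-1$ exists. To our knowledge, Luo's bound has remained the best one for every $k\geq5$; see \cite{FL} for a recent account.

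In this paper we prove the conjecture in full, with an explicit $\varepsilon_k$.

\begin{theorem}\label{thm:lower}
Let $k\geq3$ and $n\geq2$. Every $k$-coloring of $E(K_n)$ that is not affine has a monochromatic component with at least $\frac{1}{k^2-k-\frac12}\binom n2$ edges. Consequently,
\[
M(n,k)\geq\left\lceil\frac1{k(k-1)}\binom n2\right\rceil,
\]
and if there is no affine plane of order $k-1$, then $M(n,k)\geq\frac{1}{k^2-k-\frac12}\binom n2$.
\end{theorem}

The first assertion improves on \cite{CLT} even for $k=4$, where the denominator obtained there is $7+\sqrt{24}\approx11.9$. We will see that, when the plane exists, the term $\frac12$ in this assertion cannot be replaced by anything larger than $\frac{k}{k-1}$. In that case we also determine $M(n,k)$ exactly, as Luo \cite{Luo} did for $k=3$.

\begin{theorem}\label{thm:exact}
Let $k\geq3$, and suppose that an affine plane of order $k-1$ exists. Then $M(n,k)=\big\lceil\frac1{k(k-1)}\binom n2\big\rceil$ for all sufficiently large $n$.
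\end{theorem}

We regard a vertex that meets no edge of a given color as a component of that color, so that the components of each color partition the vertex set. Our main tool is a statement about such systems of partitions. Put
\[
s_k=\frac1k\left(1+\frac1{(k-1)^2}\right).
\]

\begin{theorem}\label{thm:key}
Let $k\geq3$, let $\cP_1,\dots,\cP_k$ be partitions of an $n$-element set $V$, and let $\delta$ be the proportion of ordered pairs $(x,y)\in V^2$ that are separated by all $k$ partitions. Then for every $s\geq s_k$,
\[
\sum_{i=1}^k\sum_{C\in\cP_i}\min\left(1,\frac{|C|}{sn}\right)\leq k(k-1)+2k^3\delta .
\]
\end{theorem}

For the components of a coloring of $K_n$ we have $\delta=0$, and affine colorings with equal sets $V_p$ attain equality for all $s\leq\frac1{k-1}$. Theorem~\ref{thm:key} contains the theorem of Gy\'arf\'as: if all components had fewer than $n/(k-1)$ vertices, then for $s$ slightly below $\frac1{k-1}$ the left side would equal $k/s>k(k-1)$. The range of $s$ is nearly optimal. Indeed, if $\cP_1=\{V\}$, the other partitions consist of singletons, and $n$ is large, then the inequality fails for $s<\frac1k\big(1+\frac1{k^2-k-1}\big)$.

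For $k\geq4$, the first half of the conjecture follows at once.

\begin{corollary}\label{cor:quick}
If $k\geq4$ and $n\geq2$, then $M(n,k)\geq\frac1{k(k-1)}\binom n2$.
\end{corollary}

\begin{proof}
Let $0<s<1$, and write $t(C)=\min(1,\frac{|C|}{sn})$, where $|C|$ is the number of vertices of $C$. Any component $C$ with fewer than $s^2\binom n2$ edges satisfies
\begin{equation}\label{eq:edges}
|E(C)|<s^2t(C)^2\binom n2 .
\end{equation}
This is trivial if $t(C)=1$, and otherwise it follows from $\binom{|C|}2<\frac{|C|^2}{n^2}\binom n2$. With $q=k-1\geq3$ we have $1+q^{-1}>(1+q^{-2})^2$, that is,
\begin{equation}\label{eq:range}
\frac1{k(k-1)}>s_k^2\qquad\text{for }k\geq4.
\end{equation}
So Theorem~\ref{thm:key} applies with $s^2=\frac1{k(k-1)}$. If all components had fewer than $s^2\binom n2$ edges, summing \eqref{eq:edges} would give $1<s^2\sum_Ct(C)\leq1$, which is absurd.
\end{proof}

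This passage from edges to truncated vertex counts is, in different notation, the framework of \cite[Section~2]{CLT}. What is new here is Theorem~\ref{thm:key}, which provides the required estimate for all colorings without a case analysis. We prove it in Section~\ref{sec:key}. In Section~\ref{sec:color} we deduce Theorems~\ref{thm:lower} and~\ref{thm:exact}, and then treat circuits and random graphs.

\section{\texorpdfstring{Proof of Theorem~\ref{thm:key}}{Proof of Theorem 3}}\label{sec:key}

The idea is to weight each element $x$ by the reciprocal of the amount by which the $k$ parts through $x$ overlap. In an affine coloring this gives every component the same weight, however unequal the sets $V_p$ are. In general, the weight of a part can be bounded in terms of the number of parts in the other partitions. Since there may be a great many small parts, we treat each of them as if it had been padded to size $sn$, and it then counts only as a fraction of a part. The weights are reminiscent of those in the Caro--Wei bound for the independence number, and they play the role that fractional matchings play in \cite{Fu81}.

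From now on, $q=k-1$, $\mu(S)=|S|/n$ and $X_+=\max(X,0)$. Let $\cC$ be the disjoint union of $\cP_1,\dots,\cP_k$, so a set that is a part of several partitions appears once for each of them. For $x,y\in V$, let $\kappa(x,y)$ be the number of members of $\cC$ containing both $x$ and $y$; thus $\kappa(x,x)=k$. Let $d(x)=\mu(\{y:\kappa(x,y)=0\})$, so that $\delta=\frac1n\sum_xd(x)$. The \emph{overlap} at $x$ is
\begin{equation}\label{eq:ell}
\ell(x)=\frac1n\sum_{y\in V}(\kappa(x,y)-1)_+=\sum_{C\ni x}\mu(C)-1+d(x).
\end{equation}
For any part $C\ni x$, separating the terms with $y\in C$ gives
\begin{equation}\label{eq:split}
\ell(x)=\sum_{D\ni x,\ D\neq C}\mu(C\cap D)+\frac1n\sum_{y\notin C}(\kappa(x,y)-1)_+ .
\end{equation}
The following lemma will control the weight of a part. The function $u$ represents the padding.

\begin{lemma}\label{lem:local}
Let $u:\cC\to[0,\infty)$ and $C\in\cP_i$. For $x\in C$, put
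\[
Y_C(x)=\sum_{D\ni x,\ D\neq C}\big(\mu(C\cap D)+u(D)\big).
\]
Then
\[
\frac1n\sum_{x\in C}\frac1{Y_C(x)}\leq\frac1{q^2}\sum_{\substack{D\in\cC\setminus\cP_i\\ D\cap C\neq\emptyset}}\frac{\mu(D)}{\mu(D)+u(D)} .
\]
\end{lemma}

\begin{proof}
The sum defining $Y_C(x)$ has exactly $q$ terms, all positive. By the inequality between the arithmetic and harmonic means,
\[
\frac1{Y_C(x)}\leq\frac1{q^2}\sum_{D\ni x,\ D\neq C}\frac1{\mu(C\cap D)+u(D)} .
\]
Sum over $x\in C$ and divide by $n$. A part $D\in\cC\setminus\cP_i$ that meets $C$ occurs for $|C\cap D|$ values of $x$, so it contributes $q^{-2}$ times
\[
\frac{\mu(C\cap D)}{\mu(C\cap D)+u(D)}\leq\frac{\mu(D)}{\mu(D)+u(D)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Let $\varepsilon=ks-1$, so that $\varepsilon\geq q^{-2}$. For $C\in\cC$, define
\[
t(C)=\min(1,\mu(C)/s),\qquad u(C)=(s-\mu(C))_+,\qquad h(C)=(\mu(C)-s)_+ .
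\]
These satisfy
\[
\mu(C)+u(C)=s+h(C),\qquad t(C)=\frac{\mu(C)}{\mu(C)+u(C)},\qquad h(C)=\mu(C)-st(C).
\]
Let $T_i=\sum_{C\in\cP_i}t(C)$ and $T=\sum_iT_i$, and order the partitions so that $T_1$ is the smallest of the $T_i$. We may assume that $T>kq$, as otherwise there is nothing to prove. Set
\[
a=\frac Tk>q,\qquad b=a-T_1\geq0,\qquad B=\frac{T-T_1}{q^2}=\frac{qa+b}{q^2}>1 .
\]
By \eqref{eq:ell}, the padded overlap at $x$ can be written in two ways:
\begin{equation}\label{eq:w}
w(x):=\ell(x)+\sum_{C\ni x}u(C)=d(x)+\varepsilon+\sum_{C\ni x}h(C).
\end{equation}
In particular, $w(x)\geq\varepsilon>0$. Give $x$ the weight $g(x)=\frac1{nw(x)}$, and write $g(S)=\sum_{x\in S}g(x)$. We claim that
\begin{equation}\label{eq:claim}
g(C)\leq B\,t(C)\qquad\text{for every }C\in\cC .
\end{equation}

Fix $C\in\cP_i$. By \eqref{eq:split} and the first expression in \eqref{eq:w}, we have $w(x)\geq u(C)+Y_C(x)$ for all $x\in C$. Lemma~\ref{lem:local} gives
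\[
\frac1n\sum_{x\in C}\frac1{Y_C(x)}\leq\frac{T-T_i}{q^2}\leq B,
\]
which proves \eqref{eq:claim} when $t(C)=1$. If $t=t(C)<1$, then $\mu(C)=st$ and $u(C)=s(1-t)>0$. The Cauchy--Schwarz inequality yields
\[
\frac1{w(x)}\leq\frac{1}{u(C)+Y_C(x)}\leq\frac{(1-t)^2}{u(C)}+\frac{t^2}{Y_C(x)}=\frac{1-t}s+\frac{t^2}{Y_C(x)} .
\]
Summing over $x\in C$ and using $B>1$, we get $g(C)\leq t(1-t)+t^2B\leq Bt$. This proves \eqref{eq:claim}.

Summing \eqref{eq:claim} over $\cP_1$ shows that $g(V)\leq BT_1=B(a-b)$. We also have $g(C)\leq B$ for every $C$, and $\sum_Ch(C)=k-sT=k-(1+\varepsilon)a$. The second expression in \eqref{eq:w} therefore gives
\begin{align*}
1=\sum_{x\in V}g(x)w(x)&=\sum_{x\in V}g(x)d(x)+\varepsilon g(V)+\sum_{C\in\cC}g(C)h(C)\\
&\leq\frac\delta\varepsilon+B\big(\varepsilon(a-b)+k-(1+\varepsilon)a\big)=\frac\delta\varepsilon+B(k-a-\varepsilon b).
\end{align*}
Since $k-a<1\leq\varepsilon q^2<\varepsilon qa$, it follows that
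\begin{align*}
q^2\left(1-\frac\delta\varepsilon\right)\leq(qa+b)(k-a-\varepsilon b)
&=qa(k-a)-b\big(\varepsilon qa+\varepsilon b-(k-a)\big)\\
&\leq qa(k-a)=q^2-q(a-1)(a-q).
\end{align*}
Hence $(a-1)(a-q)\leq q\delta/\varepsilon\leq q^3\delta$. Finally, $a-1>q-1\geq q/2$, so $a-q\leq2q^2\delta$ and $T=ka\leq kq+2k^3\delta$.
\end{proof}

\section{Coloring problems}\label{sec:color}

We now return to colorings. We keep the notation of Section~\ref{sec:key}, and identify each component with its vertex set.

\subsection{\texorpdfstring{Lower bound on $M(n,k)$}{Lower bound on M(n,k)}}

The proof of Corollary~\ref{cor:quick} replaces $t(C)^2$ by $t(C)$, which is wasteful unless $t(C)$ is close to $0$ or $1$. We use this to show that, if no component has many edges, then each color has exactly $q$ substantial components. After absorbing the other components into these, we recognize an affine plane by means of the next lemma, whose proof follows that of the theorem.

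\begin{lemma}\label{lem:rigid}
Let $k\geq3$, and let $\cP_1,\dots,\cP_k$ be partitions of $V$, each with exactly $q$ nonempty parts, such that $\kappa(x,y)\geq1$ for all $x,y\in V$. Suppose that for some $s>0$,
\[
\sum_{C\in\cC}(s-\mu(C))_+<ks-1 .
\]
Then the cells of the common refinement of the $\cP_i$ are the points of an affine plane of order $q$, whose lines are the members of $\cC$ and whose parallel classes are $\cP_1,\dots,\cP_k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
An affine coloring has $kq$ components, one of which has at least $\frac1{kq}\binom n2$ edges. So it suffices to prove the first assertion.

Let $s=(kq-\frac12)^{-1/2}$. Then $s\geq s_k$: for $k\geq4$ this follows from \eqref{eq:range}, and for $k=3$ it says that $\frac2{11}\geq\frac{25}{144}$. Since $kq-\frac12<(k-\frac12)^2$, we also have
\begin{equation}\label{eq:half}
s\left(k-\tfrac12\right)>1 .
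\end{equation}
Consider a coloring in which every component has fewer than $s^2\binom n2$ edges. We must show that it is affine. Summing \eqref{eq:edges} over all components gives $\sum_Ct(C)^2>kq-\frac12$.

Call a component $C$ \emph{large} if $t(C)>\frac12$, and \emph{small} otherwise. Let $K$ be the number of large components, and let
\[
A=\sum_{C\text{ large}}(1-t(C)),\qquad S=\sum_{C\text{ small}}t(C).
\]
Theorem~\ref{thm:key} with $\delta=0$ states that
\begin{equation}\label{eq:KAS}
K-A+S\leq kq .
\end{equation}
We have $t^2\leq1-\frac32(1-t)$ for $t\in[\frac12,1]$, and $t^2\leq\frac t2$ for $t\in[0,\frac12]$. Together with \eqref{eq:KAS}, this gives
\[
kq-\frac12<\sum_Ct(C)^2\leq K-\frac32A+\frac12S\leq\frac{K+kq}2-A,
\]
so $2A<K-kq+1$. As $A\geq0$, we get $K>kq-1$. As $A\geq K-kq$ by \eqref{eq:KAS}, we get $K<kq+1$. Thus $K=kq$ and $A<\frac12$.

Every component satisfies $\mu(C)\geq st(C)$. If some color had at least $k$ large components, their total measure would be at least $s(k-A)$, which exceeds $1$ by \eqref{eq:half}. So each color has at most $q$ large components, and since $K=kq$, each has exactly $q$.

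Now merge every small component into an arbitrary large component of the same color. This produces $k$ partitions with $q$ parts each, and every two vertices still share a part. The new parts $C'$ satisfy
\[
\sum_{C'}(s-\mu(C'))_+\leq sA<\frac s2<ks-1,
\]
again by \eqref{eq:half}. By Lemma~\ref{lem:rigid}, they are the lines of an affine plane whose points are the cells of the common refinement. An edge of color $i$ lies inside a part of the $i$th partition, and two distinct cells lie in only one common part. Hence every edge between two cells has the color of the line joining them, and the coloring is affine.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
Here $d(x)=0$ and $\ell(x)\geq q/n>0$ for all $x$. We use the unpadded weights $g(x)=\frac1{n\ell(x)}$. By \eqref{eq:split} and Lemma~\ref{lem:local} with $u=0$, every $C\in\cP_i$ satisfies
\begin{equation}\label{eq:chain}
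g(C)\leq\frac1n\sum_{x\in C}\frac1{Y_C(x)}\leq\frac{|\{D\in\cC\setminus\cP_i:D\cap C\neq\emptyset\}|}{q^2}\leq1 .
\end{equation}
Put $f(C)=1-g(C)$ and $\Delta=q-g(V)$. Then $\sum_{C\in\cP_i}f(C)=\Delta$ for each $i$, so $0\leq f(C)\leq\Delta$ for all $C$. By \eqref{eq:ell},
\[
\sum_{C\in\cC}\mu(C)g(C)=\sum_{x\in V}g(x)(\ell(x)+1)=1+g(V)=k-\Delta .
\]
Since $\sum_C\mu(C)=k$, we obtain
\[
\Delta=\sum_{C\in\cC}\mu(C)f(C)\geq\sum_{C\in\cC}\big(s-(s-\mu(C))_+\big)f(C)\geq\Delta\Big(ks-\sum_{C\in\cC}(s-\mu(C))_+\Big).
\]
The last factor exceeds $1$ by hypothesis, so $\Delta=0$. Thus equality holds throughout \eqref{eq:chain} for every $C$.

Equality in the last step means that any two parts from different partitions intersect. Equality in the first step means, by \eqref{eq:split}, that $\kappa(x,y)=1$ whenever $x\in C$ and $y\notin C$. So elements of distinct cells share exactly one part, and the intersection of two parts from different partitions is a single cell. It follows that there are $q^2$ cells, that each part consists of $q$ cells, and that any two cells lie in exactly one part. This is an affine plane of order $q$, and each $\cP_i$, being a partition into lines, is a parallel class.
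\end{proof}

We remark that the gap between affine and non-affine colorings in Theorem~\ref{thm:lower} has the right order of magnitude. Delete a point $p_0$ from an affine plane of order $q$, and replace each remaining point $p$ by a set $V_p$ of $n/(q^2-1)$ vertices. Color the edges between these sets as in an affine coloring, and give the edges inside $V_p$ the color of the line $p_0p$. The components coming from two lines through $p_0$ are disjoint and have different colors, so this coloring is not affine. Every component has at most
\[
\binom q2\left(\frac n{q^2-1}\right)^2=\frac1{k^2-k-\frac k{k-1}}\cdot\frac{n^2}2
\]
edges. This example needs the plane to exist. When it does not, we do not determine the asymptotic value of $M(n,k)$.

\subsection{\texorpdfstring{Upper bound on $M(n,k)$}{Upper bound on M(n,k)}}

To match the lower bound exactly, we distribute the edges inside the sets $V_p$ of an affine coloring using Hall's theorem.

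\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $Z=\lceil\frac1{kq}\binom n2\rceil$. By Theorem~\ref{thm:lower}, it is enough to find a coloring in which each component has at most $Z$ edges. Take sets $V_p$ of size $\lfloor n/q^2\rfloor$ or $\lceil n/q^2\rceil$, and color the edges between them as in an affine coloring. The component of a line $L$ then has room for
\[
c(L)=Z-\sum_{\{p,p'\}\subseteq L}|V_p||V_{p'}|=\frac{n^2}{2kq}-\binom q2\frac{n^2}{q^4}+O_k(n)=\frac{n^2}{2kq^3}+O_k(n)
\]
more edges, and $c(L)>0$ for large $n$. We want to assign each edge inside each $V_p$ to a line through $p$, so that each line $L$ receives at most $c(L)$ edges. Giving each such edge the color of its line will complete the proof.

By Hall's theorem, an assignment exists provided that every nonempty set $X$ of points satisfies
\begin{equation}\label{eq:hall}
\sum_{p\in X}\binom{|V_p|}2\leq\sum_{L\in N(X)}c(L),
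\end{equation}
where $N(X)$ is the set of lines meeting $X$. If $X$ is the whole plane, the right side exceeds the left by $kqZ-\binom n2\geq0$. Otherwise, some line of $N(X)$ is not contained in $X$, and counting incidences gives $q|N(X)|\geq k|X|+1$. The right side of \eqref{eq:hall} is then at least $(|X|+\frac1k)\frac{n^2}{2q^4}-O_k(n)$, while the left side is $|X|\frac{n^2}{2q^4}+O_k(n)$. So \eqref{eq:hall} holds for all large $n$.
\end{proof}

\subsection{Trails and circuits}

A \emph{trail} is a walk that uses each edge at most once, and a \emph{circuit} is a closed trail. The study of $M(n,k)$ began with the problem of finding long monochromatic circuits, which was solved asymptotically for two colors in \cite{CT} and for three colors in \cite{Luo}. The error term in Theorem~\ref{thm:key} lets us handle any larger number of colors, improving the constant $\frac1{k^2-k+5/4}$ from \cite{Luo}.

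\begin{corollary}\label{cor:circuit}
For $k\geq4$, every $k$-coloring of $E(K_n)$ has a monochromatic circuit of length at least $\frac1{k(k-1)}\binom n2-O_k(n)$.
\end{corollary}

A monochromatic trail lies in a single component, so by Theorem~\ref{thm:exact} this is sharp up to the error term, even for trails, whenever an affine plane of order $k-1$ exists.

\begin{proof}
We use the deletion argument of Conlon and Tyomkyn \cite{CT}. Every graph contains a forest whose odd-degree vertices are exactly those of the graph. Delete such a forest from each color class. At most $k(n-1)=\frac{2k}n\binom n2$ edges are removed, and each component of what remains has an Euler circuit. The partitions into these components have $\delta\leq2k/n$.

Let $z\binom n2$ be the largest number of edges in one of these components, and let $s=\max(\sqrt z,s_k)$. Each component $C$ has at most $\min(s^2,\mu(C)^2)\binom n2\leq s^2t(C)\binom n2$ edges. Summing and applying Theorem~\ref{thm:key}, we find that
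\[
1-\frac{2k}n\leq s^2\left(kq+\frac{4k^4}n\right).
\]
So $s^2\geq\frac1{kq}-O_k(n^{-1})$. For large $n$ this exceeds $s_k^2$ by \eqref{eq:range}, and therefore $z=s^2\geq\frac1{kq}-O_k(n^{-1})$.
\end{proof}

\subsection{Random graphs}

Fox and Luo \cite{FL} extended Luo's bound, with its constant $\frac1{k^2-k+5/4}$, to the random graph $G(n,p)$ for $p=\omega(\frac{\log n}n)$. Theorem~\ref{thm:key} gives a better constant in a wider range of $p$. As noted in \cite{FL}, affine colorings show that this constant cannot be improved when the plane exists.

\begin{corollary}\label{cor:random}
Fix $k\geq4$ and $\xi>0$, and let $G=G(n,p)$ with $pn\to\infty$. With high probability, every $k$-coloring of $E(G)$ has a monochromatic component with at least $\frac{1-\xi}{k(k-1)}|E(G)|$ edges.
\end{corollary}

\begin{proof}
Define $s>0$ by $s^2=\frac{1-\xi/2}{kq}$. By \eqref{eq:range}, we may assume that $\xi$ is small enough that $s\geq s_k$. Let $R=2/s+1$ and $N=p\binom n2$, and let $\gamma\in(0,\xi/2)$ be small in terms of $k$ and $\xi$. With high probability:
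\begin{enumerate}
\item[(i)] every vertex set $U$ spans $p\binom{|U|}2\pm\gamma N$ edges;
\item[(ii)] there is an edge between any two disjoint sets of at least $\gamma n$ vertices.
\end{enumerate}
Indeed, there are at most $4^n$ choices of sets, and by the Chernoff bound each fails with probability $\exp(-\Omega_\gamma(pn^2))$.

Assume (i) and (ii), and suppose that in some coloring every component has fewer than $\frac{1-\xi}{kq}|E(G)|\leq s^2N$ edges. For each color $i$, start from the partition into components and repeatedly merge two parts of measure less than $s/2$, for as long as this is possible. The resulting partition $\cP_i$ has at most $R$ parts, and any part of measure at least $s$ is a single component. Using (i) for the other parts, we see that each $C\in\cP_i$ spans at most $(s^2t(C)+\gamma)N$ edges of color $i$.

The common refinement of the $\cP_i$ has at most $R^k$ cells. If $\kappa(x,y)=0$, then there is no edge between the cells of $x$ and $y$, so by (ii) one of these cells has measure less than $\gamma$. Hence $\delta\leq2\gamma R^k$. Theorem~\ref{thm:key} now gives
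\[
1-\gamma\leq\frac{|E(G)|}N\leq s^2\big(kq+4k^3\gamma R^k\big)+\gamma kR=1-\frac\xi2+O_{k,\xi}(\gamma),
\]
which is false for sufficiently small $\gamma$.
\end{proof}

\end{document}
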